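\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{classthm}{Classification Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\Si}{\Sigma}
\newcommand{\tV}{\widetilde V}
\newcommand{\tW}{\widetilde W}
\newcommand{\tL}{\widetilde L}
\newcommand{\tpi}{\tilde\pi}

\title[Involutions of Godeaux surfaces in arbitrary characteristic]
{Involutions of numerical Godeaux surfaces\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

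\begin{document}

\begin{abstract}
Calabri, Ciliberto and Mendes Lopes proved that a complex numerical Godeaux surface with an involution is birationally a double plane of Campedelli or of Du Val type, or a double cover of an Enriques surface.

We classify these surfaces over every algebraically closed field. In characteristic different from 2 the three types, and the restrictions on their torsion, are the same as over $\mathbb C$. In characteristic 2 there is exactly one more type, formed by double covers of four explicit Del Pezzo surfaces of degree 2, and the restriction on the torsion fails. Each type occurs in every characteristic in which it is allowed. We also classify the quotients by actions of $\mu_2$ and $\alpha_2$.
\end{abstract}

\maketitle

\section{Introduction.}

A \emph{numerical Godeaux surface} is a minimal surface of general type with $K^2=\chi(\OO)=1$. Over $\mathbb C$ such a surface has $p_g=q=0$, and its torsion group is cyclic of order at most 5, by Miyaoka and Reid \cite{Miy,Re}. Many of the classical examples carry an involution. After work of Keum and Lee \cite{KL}, the complex surfaces with this property were classified by Calabri, Ciliberto and Mendes Lopes \cite{CCM}. They fall into three types, named after Campedelli, Du Val and Enriques. The last type was later described explicitly in \cite{MP}, and the automorphism groups of the surfaces with large torsion were studied in \cite{Mag}.

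In characteristic $p>0$, Godeaux surfaces were investigated by Lang, Miranda and Liedtke \cite{La,Mir,Li}. For $p\le5$ one has to allow \emph{non-classical} surfaces, which have $p_g=1$. Concerning involutions, the best result known to us is due to Kim \cite{Ki}: if $p\ge5$, the quotient is rational or birational to an Enriques surface.

The proof in \cite{CCM} starts from the holomorphic and topological fixed point formulas and from Kawamata--Viehweg vanishing, and then studies a branch curve. These tools are not available for a wild involution, and it turns out that the conclusion itself is false for $p=2$. The aim of this paper is to obtain the classification with no hypothesis on the characteristic.

Let $\sigma$ be an involution of a numerical Godeaux surface $S$ with canonical model $X$. Let $W$ be the minimal resolution of $X/\sigma$ and let $V\to W$ be the normalization of $W$ in the function field of $S$. The \emph{class} of this double cover is the divisor class $L$ with $\OO_V/\OO_W\cong\OO_W(-L)$. If $p\ne2$, the branch curve lies in $|2L|$. When $W$ is a blow-up of $\pp^2$ at points $q_i,q_i'$, possibly infinitely near, we write $\ell$ for the pull-back of a line and $e_i,e_i'$ for the total exceptional divisors. A \emph{nodal cycle} is an effective divisor of square $-2$ supported on $(-2)$-curves.

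\begin{classthm}
Let $S$ be a numerical Godeaux surface with an involution $\sigma$, over an algebraically closed field of characteristic $p\ge0$. Then $V$ has at most rational double points, and exactly one of the following holds.
\begin{enumerate}[\rm(1)]
\item \emph{(Campedelli type)} $W$ is the blow-up of $\pp^2$ at points $q_0,\dots,q_5,q_1',\dots,q_5'$, with $q_i'$ infinitely near to $q_i$, and
\[
L\equiv5\ell-2e_0-\sum_{i=1}^5(e_i+2e_i').
\]
\item \emph{(Du Val type)} $W$ is the blow-up of $\pp^2$ at points $q_0,\dots,q_6,q_1',q_2',q_6'$, with $q_i'$ infinitely near to $q_i$, and
\[
L\equiv7\ell-3e_0-\sum_{i=1}^2(2e_i+3e_i')-2(e_3+e_4+e_5)-e_6-2e_6'.
\]
For $i=1,2$ the points $q_0,q_i,q_i'$ lie on a line $r_i$, and $r_1\ne r_2$ if $p\ne2$.
\item \emph{(Enriques type)} $W$ is an Enriques surface and $2L\equiv D+C_1+\dots+C_5$. Here $D$ is nef, $D^2=2$, and the $C_i$ are nodal cycles orthogonal to $D$ and to each other.
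\item \emph{(Fano type)} $p=2$, and $X/\sigma$ is one of the four Del Pezzo surfaces $T_r=\{s^2=Q_r(y_0,y_1,y_2)\}\subset\pp(1,1,1,2)$, where
\begin{align*}
Q_3&=y_0y_1y_2(y_0+y_1+y_2),& Q_2&=y_0y_1y_2(y_0+y_1),\\
Q_1&=y_0y_2(y_0y_1+y_2^2),& Q_0&=y_2(y_1^3+y_0y_2^2).
\end{align*}
Moreover $2L\equiv-3K_W+C_1+\dots+C_7$, with pairwise orthogonal nodal cycles $C_i$.
\end{enumerate}
If $p\ne2$, then in case $(2)$ one has $p_g(S)=0$ and $\Tors(S)=\Z/2\Z$ or $\Z/4\Z$, and in case $(3)$ one has $p_g(S)=0$ and $\Tors(S)=\Z/4\Z$.

Cases $(1)$, $(2)$, $(3)$ occur for every $p$. For $p=2$, case $(4)$ occurs with each $T_r$, and case $(3)$ occurs with $\Tors(S)\supseteq(\Z/2\Z)^3$.
\end{classthm}

For $p\ne2$, cases (1) and (2) are the double planes with branch curves of degree 10 and 14 found in \cite{CCM} (see Remark \ref{r:branch}). The name of the fourth type refers to the Fano plane: the minimal resolution of $T_3$ is the blow-up of $\pp^2$ at its seven $\F_2$-points. On this surface the vanishing used in \cite{CCM} fails, and the failure is exactly the counterexample to Kawamata--Viehweg vanishing of Cascini and Tanaka \cite{CT} (see Remark \ref{r:fano}).

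In characteristic 2 an involution can specialize to a vector field, so it is natural to allow every group scheme of order 2. Vector fields on canonically polarized surfaces with small $K^2$ were studied by Tziolas \cite{Tz}. Our method gives the following.

\begin{thm}\label{t:inf}
Let $p=2$ and let $G=\mu_2$ or $\alpha_2$ act non-trivially on a numerical Godeaux surface $S$. Define $W,V,L$ as above, starting from $X/G$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $V$ has at most rational double points and $(W,L)$ is as in one of the cases $(1)$--$(4)$;
\item $p_g(S)=1$, $S$ has an involution of Fano type, and the function field of $S/G$ is the separable closure, in that of $S$, of the function field of the bicanonical image.
\end{enumerate}
Every surface with $p_g=1$ and an involution of Fano type has an action as in {\rm(b)}.
\end{thm}

We now describe the proof. In section \ref{s:quot} we show that the quotient $\Si=S/G$ is always Gorenstein. This forces the ramification divisor $R$ to have odd canonical degree. In section \ref{s:god}, Riemann--Roch on $\Si$ then gives
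\[
P_2(S)\ \ge\ \chi(\OO_\Si)+\tfrac12(1+K_SR)\ \ge\ 2 .
\]
This inequality replaces the fixed point formulas and Kawamata--Viehweg vanishing. In the main case it shows that $\Si$ has five double points, which for $p=2$ may be infinitely near. From there we follow the adjunction strategy of \cite{CCM}. In sections \ref{s:camp} and \ref{s:duval} we construct the two plane models without using a branch curve.

The remaining case, in which $P_2(S)=3$, is treated in section \ref{s:fano} by means of Ekedahl's inseparable cover attached to a class in $H^1(S,-K_S)$. The possibility that this group is non-zero in characteristic 2 goes back to \cite{Ek}; our concern is the quotients which it produces. Section \ref{s:tors} deals with the torsion, and section \ref{s:ex} contains the examples.

\section{Notation and known results.}

We work over an algebraically closed field $\kk$ of characteristic $p\ge0$. Linear and numerical equivalence are written $\equiv$ and $\sim$. A divisor is \emph{even} if it is divisible by 2 in the Picard group. We write $\Tors(S)$ for the torsion subgroup of $\Pic(S)$, and $P_2(S)=h^0(2K_S)$.

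A finite morphism $\pi\colon V\to W$ of degree 2 from a normal to a smooth surface is flat. If $L$ is its class, then in every characteristic (see \cite[\S0.1]{CD})
\begin{equation}\label{e:cover}
K_V\equiv\pi^*(K_W+L),\qquad \chi(\OO_V)=2\chi(\OO_W)+\tfrac12L(K_W+L).
\end{equation}

\begin{thm}\label{t:known}
Let $S$ be a numerical Godeaux surface.
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[Proposition 1.1]{Li})} One has $b_1(S)=0$ and $p_g(S)=h^1(\OO_S)\le1$.
\item {\rm(\cite[Theorem II.1.7]{Ek}; Mumford's vanishing if $p=0$)} If $N\sim mK_S$ with $m\ge1$, then $H^1(S,-N)=0$, unless $p=2$ and $m=1$.
\end{enumerate}
In particular $h^0(4K_S)=7$, and $P_2(S)=2$ if $p\ne2$.
\end{thm}

The canonical model $X$ has rational double points. A line bundle on $S$ of degree 0 on all $(-2)$-curves descends to $X$, with the same cohomology. The blow-up of a rational double point is crepant, has only rational double points, and is dominated by the minimal resolution, on which its exceptional divisor pulls back to the fundamental cycle (see \cite{Ar1,Lip}).

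We also recall some elementary facts on a smooth rational surface. A nef divisor $F$ with $F^2=0$ and $KF=-2$ is the fibre class of a $\pp^1$-fibration. Choose a component of multiplicity 1 in each fibre. Then all the other components can be contracted, and this gives a morphism to a Hirzebruch surface $\mathbf F_a$. Let $\varepsilon_j$ be its total exceptional divisors. A class $C$ with $C^2=-2$ and $KC=FC=0$ has the form
\begin{equation}\label{e:roots}
\pm(\varepsilon_j-\varepsilon_h)\quad\text{or}\quad\pm(F-\varepsilon_j-\varepsilon_h),\qquad j\ne h.
\end{equation}
We call $\{j,h\}$ the \emph{pair} of $C$.

\section{Quotients by a group scheme of order 2.}\label{s:quot}

Let $G$ be $\Z/2\Z$ or, if $p=2$, one of $\Z/2\Z$, $\mu_2$, $\alpha_2$. Let $G$ act non-trivially on a smooth projective surface $S$. The quotient map $\pi\colon S\to\Si=S/G$ is finite of degree 2, the surface $\Si$ is normal, and
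\begin{equation}\label{e:R}
K_S\equiv\pi^*K_\Si+R,\qquad R\ge0 .
\end{equation}
If $G=\Z/2\Z$, then $R$ is the ramification divisor. Otherwise $R$ is the divisorial part of the zero scheme of the vector field defining the action \cite{RS}.

The use of norms in the next lemma comes from Artin's study of isolated wild fixed points \cite{Ar2}.

\begin{lem}\label{l:local}
A singular point $Q$ of $\Si$ is a hypersurface double point and has a single preimage $P$. If $E$ is the exceptional curve of the blow-up $S_1$ of $S$ at $P$, then $\mm_Q\OO_{S_1}=\OO_{S_1}(-2E)$.
\end{lem}

\begin{proof}
Over a point with two preimages $\pi$ is \'etale, so $P$ is unique. Let $u,v$ be parameters at $P$. If $G=\Z/2\Z$, choose them so that the action on $\mm_P/\mm_P^2$ is triangular. Their norms $x,y\in\mm_Q$ have leading forms $\pm u^2$ and $v(\pm v+cu)$, with $c\in\kk$. These have no common zero on $E$, so $\kk[[u,v]]$ is finite of rank 4 over $\kk[[x,y]]$. Hence the normal ring $\widehat\OO_Q$ is free of rank 2 over $\kk[[x,y]]$, and $Q$ is a hypersurface double point.

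Suppose that some $t\in\mm_Q$ has order 1 at $P$. For a general linear combination $y'$ of $x$ and $y$, the ring $\kk[[u,v]]$ has rank 2 over $\kk[[t,y']]$. Then $\widehat\OO_Q=\kk[[t,y']]$ is regular, a contradiction. So $\mm_Q\subset\mm_P^2$. Since $x,y$ generate $\OO_{S_1}(-2E)$, the lemma follows.
\end{proof}

Let $\tW$ be the minimal resolution of $\Si$, let $\tpi\colon\tV\to\tW$ be its normalization in $\kk(S)$, and let $\tL$ be the class of $\tpi$.

\begin{prop}\label{p:res}
Assume that $\Si$ has rational singularities. Then $\tV\to S$ is a sequence of blow-ups. If $E_1,\dots,E_k$ are its total exceptional divisors, then $2E_i=\tpi^*C_i$, where the $C_i$ are pairwise orthogonal nodal cycles. They span the same $\Q$-vector space as the exceptional curves of $\tW\to\Si$.

If $k=5$, then either the $C_i$ are disjoint $(-2)$-curves, or $p=2$, the singularities of $\Si$ are $A_1+D_4$, and four of the $C_i$ have even sum.
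\end{prop}

\begin{proof}
By Lemma \ref{l:local}, $\Si$ has rational double points. Let $\Si_1$ be the blow-up of one of them. By the same lemma $\pi$ lifts to a morphism $S_1\to\Si_1$, under which the exceptional divisor pulls back to $2E$. This morphism does not contract $E$, so it is finite and $\Si_1$ is a normal quotient of $S_1$ of degree 2. The proof of the lemma uses nothing more, so we can repeat the process until we reach $\tW$. Let $C_i$ be the pull-back of the $i$-th exceptional divisor. The $C_i$ are independent, and $\tW\to\Si$ has at most $k$ exceptional curves because $\tV\to S$ has $k$. This proves the first part.

A simply laced root system of rank 5 containing five orthogonal roots is $5A_1$ or $A_1+D_4$. The sum of four orthogonal roots of $D_4$ is divisible by 2. If $p\neq2$, the action can be linearized at each fixed point, so only nodes occur.
\end{proof}

\section{The quotient of a numerical Godeaux surface.}\label{s:god}

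From now on $S$ is a numerical Godeaux surface. Over $\mathbb C$, part (i) of the following lemma is \cite[Lemma 5]{Miy}.

\begin{lem}\label{l:pencil}
\begin{enumerate}[\rm(i)]
\item If $h^0(S,N)\ge2$, then $K_SN\ge2$.
\item One has $P_2(S)\le3$. If $P_2(S)=3$, the bicanonical map dominates $\pp^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $K_SN\le1$. We may assume that $|N|$ has no fixed part. By the Index Theorem $K_SN=1$. Then $N^2$ is odd and non-negative, so $N^2=1$ and $N\sim K_S$. Thus $N$ descends to $X$. There all curves of $|N|$ are integral, of arithmetic genus 2, since they have degree 1 with respect to the ample bundle $K_X$.

A pencil in $|N|$ has one simple base point $P$, which is smooth on $X$ and on all curves of the pencil. Blowing it up we get a fibration $f$ over $\pp^1$, with integral fibres $F$ and a section $E$ with $E^2=-1$. The pull-back $K$ of $K_X$ satisfies $K\sim E+F$. It restricts to $\omega_F(-P)$ on each fibre, and $h^0(\omega_F(-P))=1$. So $f_*\OO(K)\cong\OO(m)$ for some $m$, and $K\equiv E'+mF$ with $E'$ a section. Adjunction for $E'\sim E+(1-m)F$ reads $-2=4(1-m)-2$. Hence $m=1$ and $E'E=-1$, so $E'=E$. Then $p_g(S)\ge2$, against Theorem \ref{t:known}.

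(ii) Let $P_2(S)\ge3$. If the bicanonical image is a curve, then, as $b_1(S)=0$, the moving part of $|2K_S|$ consists of at least two members of a rational pencil. This contradicts (i). If $P_2(S)\ge4$, a subsystem maps $S$ onto a surface of degree $d\ge2$ in $\pp^3$, with degree at most $4/d$. The map is not birational, because $S$ is of general type. So the image is a quadric, and its lines contradict (i).
\end{proof}

Let $G$ act on $S$ as in section \ref{s:quot}, and put $T=X/G$. The norm of $K_X$ is an ample Cartier divisor $D$ on $T$ which pulls back to $2K_X$. We also write $D$ for its pull-backs to $\Si$, $\tW$ and $W$. By \eqref{e:R},
\begin{equation}\label{e:D}
D^2=2,\qquad K_\Si D=K_WD=1-K_SR .
\end{equation}

\begin{prop}\label{p:ineq}
The integer $K_SR$ is odd and positive, $\chi(\OO_\Si)\ge\chi(\OO_W)\ge1$, and
\begin{equation}\label{e:ineq}
3\ \ge\ P_2(S)\ \ge\ h^0(D)\ \ge\ \chi(\OO_\Si)+\tfrac12(1+K_SR)\ \ge\ 2.
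\end{equation}
In particular, if $h^0(D)=2$, then $\chi(\OO_\Si)=1$ and $K_SR=1$.
\end{prop}

\begin{proof}
By Lemma \ref{l:local}, $K_\Si$ is Cartier. So $(K_S-R)^2=2K_\Si^2$ is even. Hence $R^2$ is odd, and so is $K_SR$ by adjunction. As $K_S$ is nef, $K_SR\ge1$.

Now $K_WD\le0$ with $D$ nef and big, so $\kappa(W)\le0$. Also $b_1(W)=0$, since $S$ dominates $W$. By the classification of surfaces \cite{BM}, $W$ is rational or birational to an Enriques or K3 surface. Thus $\chi(\OO_W)\ge1$. The difference $\chi(\OO_\Si)-\chi(\OO_W)$ is the sum of the geometric genera of the singular points of $\Si$. Finally $h^2(\Si,D)=h^0(K_\Si-D)=0$, because $(K_\Si-D)D<0$. Riemann--Roch on $\Si$ and Lemma \ref{l:pencil} give \eqref{e:ineq}.
\end{proof}

\begin{prop}\label{p:W}
Assume that $\chi(\OO_\Si)=1$. Then $\chi(\OO_W)=1$, and Proposition \ref{p:res} applies with $k=K_SR+4$. The morphism $\tW\to W$ is an isomorphism near the $C_i$, the surface $V$ has at most rational double points, and
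\begin{equation}\label{e:main}
2(K_W+L)\equiv D+C_1+\dots+C_k,\qquad DC_i=0 .
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{p:ineq}, $\chi(\OO_W)=1$, so $\Si$ has rational singularities. The divisor $K_{\tV}\equiv\tpi^*(K_{\tW}+\tL)$ is the pull-back of $K_S$ plus $\sum E_i$. Taking norms gives \eqref{e:main} on $\tW$. Substituting in \eqref{e:cover} we find
\begin{equation}\label{e:chi}
\chi(\OO_{\tV})=2+\tfrac14(1-k-K_WD).
\end{equation}
The left side is 1, so $k=5-K_WD=K_SR+4$.

The next step is the argument of \cite[\S3]{CCM}. Let $E\subset\tW$ be a $(-1)$-curve with $DE=0$. The class $E+\frac12\sum(EC_i)C_i$ is orthogonal to $D$, and it is non-zero because its canonical degree is $-1$. So its square $-1+\frac12\sum(EC_i)^2$ is negative. On the other hand $\sum EC_i$ is even by \eqref{e:main}. Hence $E$ is disjoint from the $C_i$, and $(K_{\tW}+\tL)E=0$. We contract $E$ and repeat, until no $(-1)$-curve is orthogonal to $D$. The resulting surface is the minimal resolution $W$ of $T$, and $K_{\tW}+\tL$ is the pull-back of $K_W+L$. So \eqref{e:main} holds on $W$. Moreover $\tV\to V$ is crepant, so $V$ has rational double points.
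\end{proof}

These data characterize our surfaces.

\begin{prop}\label{p:conv}
Let $W$ be a smooth surface with $\chi(\OO_W)=1$. Let $D$ be nef with $D^2=2$, and let $C_1,\dots,C_k$ be pairwise orthogonal nodal cycles, with $k=5-K_WD$. Let $V\to W$ be a separable double cover with at most rational double points, satisfying \eqref{e:main}. Then the minimal model of $V$ is a numerical Godeaux surface with an involution.
\end{prop}

\begin{proof}
As in \eqref{e:chi}, $\chi(\OO_V)=1$. The pull-back of \eqref{e:main} to the minimal resolution of $V$ is the Zariski decomposition of $2K$, and its nef part has square $2D^2=4$. So $V$ is of general type and its minimal model has $K^2=1$.
\end{proof}

We will use twice the following observation. Let $A$ be a nef divisor on a smooth surface such that $K+A$ is effective and no $(-1)$-curve is orthogonal to $A$. Then $K+A$ is nef. Indeed, an irreducible curve $E$ with $(K+A)E<0$ has $E^2<0$ and $KE<0$, so it is a $(-1)$-curve with $AE=0$.

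\begin{lem}\label{l:adj}
Assume that $h^0(D)=2$. Then $k=5$, $K_WD=0$, and $M=K_W+D$ is nef. Either $K_W^2=0$ and we are in case $(3)$, or $W$ is rational and $K_W^2\in\{-2,-1\}$.
\end{lem}

\begin{proof}
The first two equalities follow from $K_SR=1$. Riemann--Roch gives $h^0(M)\ge2$, so $M$ is nef and $0\le M^2=K_W^2+2$. By the Index Theorem $K_W^2\le0$, with equality only if $K_W\sim0$. In that case $W$ is an Enriques surface, $2K_W\equiv0$, and \eqref{e:main} is the relation in (3). Otherwise $K_WM=K_W^2<0$, so $W$ is rational.
\end{proof}

\section{On the surfaces of Campedelli type.}\label{s:camp}

In this section $h^0(D)=2$ and $K_W^2=-2$. Then $M^2=0$ and $K_WM=-2$, so $|M|$ is a $\pp^1$-fibration. The $C_i$ lie in its fibres.

\begin{prop}\label{p:camp}
The pair $(W,L)$ is as in case $(1)$. The $C_i=e_i-e_i'$ are disjoint $(-2)$-curves, and $D\equiv4\ell-2e_0-\sum_{i=1}^5(e_i+e_i')$.
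\end{prop}

\begin{proof}
Any contraction of $W$ to an $\mathbf F_a$ over $\pp^1$ has ten exceptional classes, and each has coefficient $-1$ in $D=M-K_W$. As $D+\sum C_i$ is even, the five pairs of the $C_i$ are disjoint. In particular no four of the $C_i$ have even sum. By Proposition \ref{p:res} they are disjoint $(-2)$-curves.

A component $A$ of a reducible fibre has $K_WA=-DA\le0$, so it is a $(-1)$-curve or a $(-2)$-curve. Therefore the fibre has one of two shapes (cf.\ \cite[\S6]{CCM}):
\begin{enumerate}[(I)]
\item a reduced chain $A_0+\dots+A_n$, whose $(-1)$-curves are $A_0$ and $A_n$;
\item $A+A'+2(A_2+\dots+A_n)$, where, for suitable exceptional classes,
\[
A=M-\varepsilon_1-\varepsilon_2,\quad A'=\varepsilon_1-\varepsilon_2,\quad
A_j=\varepsilon_j-\varepsilon_{j+1}\ (j<n),\quad A_n=\varepsilon_n .
\]
\end{enumerate}
In (II) the curves $A$ and $A'$ play symmetric roles and have the same pair. So we may assume that $A$ is not one of the $C_i$. Keep $A_0$ or $A$ in each reducible fibre and contract the rest. We get $g\colon W\to\mathbf F_a$ contracting all the $C_i$. We can then name the ten exceptional classes so that $C_i=e_i-e_i'$. Let $\Theta$ be the pull-back of a section of square $-a$. Then
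\[
D\equiv2\Theta+(a+3)M-\sum(e_i+e_i').
\]
Since $D+\sum C_i$ is even, $a$ is odd. Since $0\le D\Theta=3-a$, we have $a=1$ or $3$.

Suppose that $a=3$. As $D$ is nef, $D\Theta=0$ and $De_i=De_i'=1$, no blown-up point lies on the negative section. So $\Theta$ is an irreducible curve. We claim that there is a fibre of type (I). Otherwise all classes $M-e_i-e_i'$ are effective, by the description in (II). Then
\[
Z=2\Theta+\sum(M-e_i-e_i')\equiv-K_W
\]
is effective, and $DZ=0$. So $Z$ is contracted in $T$. Since $D$ comes from a line bundle on $T$, we have $\OO_Z(D)\cong\OO_Z$, and there is an exact sequence
\[
0\to\OO_W(M)\to\OO_W(D)\to\OO_Z\to0 .
\]
Here $h^0(M)=2$ and $h^1(M)=0$. Thus $h^0(D)\ge3$, a contradiction.

Take a fibre of type (I). As $DA_0=1$ and $D+\sum C_i$ is even, $A_0$ meets some $C_i$. So $A_1$ is one of the $C_i$, $n\ge2$, and $A_2$ is not one of them. In this fibre keep $A_2$ instead of $A_0$. All the $C_i$ are still contracted, and the contraction of $A_0$ and $A_1$ turns $\Theta$ into a section of square $-1$. So we may assume that $a=1$.

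Now contract the negative section of $\mathbf F_1$ to a point $q_0\in\pp^2$. Then $\Theta=e_0$ and $M\equiv\ell-e_0$. This gives the formula for $D$, and \eqref{e:main} gives the formula for $L$.
\end{proof}

\section{On the surfaces of Du Val type.}\label{s:duval}

In this section $h^0(D)=2$ and $K_W^2=-1$, so that $M^2=1$ and $K_WM=-1$.

\begin{lem}\label{l:Z}
The surface $W$ is obtained by two blow-ups, with exceptional classes $e_6,e_6'$, from a surface $Z$ with $-K_Z$ nef and $K_Z^2=1$. After renumbering, $C_5=e_6-e_6'$, and $C_1,\dots,C_4$ come from nodal cycles on $Z$ with even sum. They span the same $\Q$-vector space as the four $(-2)$-curves in their support.
\end{lem}

\begin{proof}
Contract $(-1)$-curves orthogonal to $M$ as long as possible, and call the result $Z$. By Riemann--Roch $K_Z+M$ is effective, hence it is nef. It is orthogonal to $M$, so $K_Z\equiv-M$ by the Index Theorem. Thus $K_Z^2=1$, there were two contractions, and $D\equiv2M-e_6-e_6'$.

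The orthogonal complement of $K_W$ and $M$ in $\Pic(W)$ is $K_Z^\perp\oplus\Z(e_6-e_6')$. Both summands are even negative definite lattices, so each class of square $-2$ lies in one of them. This applies to the $C_i$ and to their components. The assertions now follow from Proposition \ref{p:res} and the evenness of $D+\sum C_i$.
\end{proof}

The next lemma replaces the theorem on even sets of four nodes used in \cite[\S7]{CCM}. It also covers the configuration $D_4$.

\begin{lem}\label{l:conic}
There is a $\pp^1$-fibration $|F|$ on $Z$ with $FC_i=0$ for $i\le4$ such that, after renumbering, $F+C_1+C_2$ and $F+C_3+C_4$ are even.
\end{lem}

\begin{proof}
Let $\Pi$ be the $\Q$-span of $K_Z,C_1,\dots,C_4$. We first find a $(-1)$-curve $E\notin\Pi$. The space $\Pic(Z)\otimes\Q$ is spanned by negative curves, so one of them lies outside $\Pi$. Suppose that it is a $(-2)$-curve $A$. Since $h^0(-K_Z)\ge2$ and $K_ZA=0$, some anticanonical curve contains $A$. Write it as $E+\Delta$, where $E$ is irreducible with $K_ZE=-1$ and $\Delta\ge A$ is a sum of $(-2)$-curves. Then $E^2=1+\Delta^2<0$, so $E$ is a $(-1)$-curve. The $(-2)$-curves of $Z$ are linearly independent, so $\Delta\notin\Pi$. Hence $E\notin\Pi$.

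Now let $E$ be any $(-1)$-curve on $Z$, or on a surface obtained from $Z$ by contracting $(-1)$-curves disjoint from the $C_i$. Put $d=K^2$. The class $E+K/d$ lies in the negative definite space $K^\perp$ and has square $-1-1/d$. Projecting it to the span of the $C_i$, we get
\[
n(E):=\sum_{i=1}^4(EC_i)^2\le2+\frac2d ,
\]
with equality only if $E$ is in the span of $K$ and the $C_i$. Also $n(E)$ is even, since $C_1+\dots+C_4$ is even. So $n(E)\in\{0,2\}$ for the curve found above, and for every $(-1)$-curve if $d\ge2$.

If $n(E)=0$, contract $E$ and pick another $(-1)$-curve. One exists, because the Picard number stays at least 5. Eventually $n(E)=2$, say $EC_1=EC_2=1$ and $EC_3=EC_4=0$. The divisor $F=2E+C_1+C_2$ is orthogonal to $E$ and to $C_1,\dots,C_4$, hence to all its own components. So it is nef, with $F^2=0$ and $KF=-2$. Its pull-back to $Z$ has the required properties.
\end{proof}

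\begin{prop}\label{p:duval}
The pair $(W,L)$ is as in case $(2)$. The five nodal cycles are $e_6-e_6'$ and, for $i=1,2$, the classes $e_i-e_i'$ and $\ell-e_0-e_i-e_i'$.
\end{prop}

\begin{proof}
Contract $Z$ to an $\mathbf F_a$ along $|F|$. No curve of $Z$ has square less than $-2$. So $a\le2$, and if $a=2$ no blown-up point lies on the negative section. If $a\ne1$, replace the last contraction by that of the other component of the same fibre. In all cases we reach $\mathbf F_1$, and then $\pp^2$, with $F\equiv\ell-e_0$.

As $F+C_1+C_2$ is even, $C_1$ and $C_2$ have the same pair in \eqref{e:roots}. Being orthogonal and effective, they are $e_1-e_1'$ and $F-e_1-e_1'$, for suitable names of the exceptional classes. In the same way $C_3$ and $C_4$ are $e_2-e_2'$ and $F-e_2-e_2'$. The two pairs are disjoint by orthogonality. Call the remaining classes $e_3,e_4,e_5$. Substituting $D\equiv-2K_Z-e_6-e_6'$ in \eqref{e:main} gives the formula for $L$. If $p\ne2$, the $C_i$ are distinct irreducible curves, so $r_1\ne r_2$.
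\end{proof}

\begin{rem}\label{r:branch}
Let $p\ne2$. The branch curve of $V\to W$ is reduced and equals $B_0+\sum C_i$. In case (1),
\[
B_0\equiv10\ell-4e_0-3\sum_{i=1}^5(e_i+e_i'),
\]
and in case (2),
\[
B_0\equiv12\ell-4(e_0+e_3+e_4+e_5)-4\sum_{i=1}^2(e_i+e_i')-3(e_6+e_6').
\]
These are the curves of \cite{CCM}; in case (2) the $C_i$ contribute the two lines. Moreover $p_g(S)=h^0(K_W+L)=h^0(K_W+L-\sum C_i)$. So $p_g(S)=0$ if and only if there is no conic through $q_0,\dots,q_5$ in case (1), or through $q_1,\dots,q_6$ in case (2).
\end{rem}

\section{On the surfaces of Fano type.}\label{s:fano}

It remains to consider the case $h^0(D)=3$. Then $P_2(S)=3$, so $p=2$ and $h^1(X,-K_X)=h^1(X,2K_X)=1$.

We recall Ekedahl's construction \cite{Ek}. Let $(e_{ij})$ be a cocycle representing a non-zero class $e\in H^1(X,-K_X)$. As $H^1(X,-2K_X)=0$, we can write $e_{ij}^2=b_i-b_j$. The equations $t_i^2=b_i$, glued by $t_i-t_j=e_{ij}$, define a flat double cover $\rho\colon Y\to X$. It comes with an extension of class $e$,
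\begin{equation}\label{e:Y}
0\to\OO_X\to\rho_*\OO_Y\overset{\partial}{\longrightarrow}\OO_X(K_X)\to0,\qquad\partial=\partial/\partial t_i .
\end{equation}
If $b_i$ were the square of a rational section, that section would be regular, because $X$ is normal, and $e$ would vanish. So $Y$ is integral. Put $H=\rho^*K_X$. Then $\partial$ induces a derivation of degree 1 of the ring $B=\bigoplus H^0(Y,mH)$. It satisfies $\partial^2=0$, and its kernel is the canonical ring of $S$.

\begin{lem}\label{l:delta}
There is a basis $x_0,x_1,x_2$ of $H^0(Y,H)$ such that the $y_i=x_i^2$ form a basis of $H^0(2K_X)$ and $(\partial x_0,\partial x_1,\partial x_2)$ is one of
\[
\delta_3=(y_0,y_1,y_2),\quad\delta_2=(y_0,y_1,0),\quad\delta_1=(y_0,y_2,0),\quad\delta_0=(y_1,y_2,0).
\]
\end{lem}

\begin{proof}
Twist \eqref{e:Y} by $K_X$. The connecting map $H^1(2K_X)\to H^2(K_X)$ is the product with $e$, so it is onto by Serre duality. Hence $h^2(H)=0$, and $U=H^0(H)$ has dimension at least $\chi(K_X)+\chi(2K_X)=3$. Squaring embeds $U$ semilinearly in $H^0(2K_X)$, so it is a bijection.

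We can thus define $\varphi\colon U\to U$ by $\varphi(x)^2=\partial x$. This map is semilinear for the inverse of Frobenius, and its kernel $H^0(K_X)$ has dimension at most 1. Split $U$ into a part on which $\varphi$ is bijective and a part on which it is nilpotent. The first has a basis of fixed vectors. The second is zero or a single Jordan block. If the first has dimension $r$, we get $\delta_r$.
\end{proof}

By Lemma \ref{l:pencil} the $x_i$ are algebraically independent. So $\partial$ restricts to a derivation $\delta=\delta_r$ of $\kk[x]=\kk[x_0,x_1,x_2]$. It defines a twisted vector field on $\pp^2$, whose zeros are the common zeros of the three cubics $\delta(x_ix_j)$. There are $7,4,2,1$ of them for $r=3,2,1,0$.

The element $s=\delta(x_0x_1x_2)$ lies in $H^0(4K_X)$ and satisfies $s^2=Q_r(y)$. The partial derivatives of $Q_r$ are the squares of the $\delta(x_ix_j)$. So the singular points of $T_r$ are the images of the zeros of $\delta$. In particular $T_r$ is normal, and it is the quotient of $\pp^2$ by $\delta$. Its canonical sheaf is $\OO(-1)$.

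\begin{lem}\label{l:ring}
The bicanonical map is a finite morphism $X\to\pp^2$ of degree $4$, which factors through $T_r$. Moreover $B=\kk[x,w]/(w^2+f_3w+f_6)$ and $\partial w=g_4$. Here $w$ has degree $3$, and $f_3,g_4,f_6\in\kk[x]$ are forms of degrees $3,4,6$ with
\begin{equation}\label{e:rel}
\delta f_3=0,\qquad\delta g_4=0,\qquad\delta f_6=f_3g_4 .
\end{equation}
\end{lem}

\begin{proof}
As $T_r$ is not of general type, $\kk(T_r)$ is a proper subfield of $\kk(S)$. So the bicanonical map has degree at least $4=(2K_X)^2$. Hence it has degree 4 and no base points. It factors through $T_r$ because $X$ is normal.

It follows that the $x_i$ define a finite double cover $Y\to\pp^2$. It is flat, as $Y$ is Cohen--Macaulay, and the direct image of $\OO_Y$ is $\OO\oplus\OO(-n)$ with $n>0$. By \eqref{e:Y}, $\chi(\OO_Y)=2$, so $n=3$. This gives the form of $B$. The seven elements $y_iy_j,s$ are a basis of $H^0(4K_X)$, so $\partial w\in\kk[x]$. Applying $\partial$ to the equation of $Y$, and using $\partial^2=0$, we get \eqref{e:rel}.
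\end{proof}

Let $\Omega$ be the function field of the bicanonical plane. The function field of the plane with coordinates $x_i$ is then $\Omega^{1/2}$.

\begin{prop}\label{p:fano}
If $h^0(D)=3$, then either $V$ has at most rational double points and we are in case $(4)$, or $G$ is infinitesimal and we are in case {\rm(b)} of Theorem \ref{t:inf}.
\end{prop}

\begin{proof}
Since $h^0(D)=P_2(S)$, we have $\Omega\subset\kk(T)\subset\kk(S)$, and both extensions are quadratic. Suppose first that $\kk(T)=\kk(T_r)$. Then $T=T_r$ and $D\equiv-K_T$. By \eqref{e:D}, $K_SR=3$, and by \eqref{e:ineq}, $\chi(\OO_\Si)=1$. So Proposition \ref{p:W} applies with $k=7$. As $\chi(\OO_T)=1=\chi(\OO_W)$, the singularities of $T$ are rational double points. Thus $D\equiv-K_W$, and we are in case (4).

Suppose now that $\kk(T)\ne\kk(T_r)$. Then $\kk(S)$ is generated over $\kk(T)$ by $s/y_0^2$, whose square lies in $\Omega$. So $G$ is infinitesimal. If $\kk(T)/\Omega$ were inseparable, we would have $\kk(S)=\Omega^{1/2}$, and $S$ would be rational. So $\kk(T)$ is the separable closure of $\Omega$ in $\kk(S)$. Then $\kk(S)/\kk(T_r)$ is separable, and it defines an involution of Fano type.

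It remains to show that $p_g(S)=1$. The extension $\kk(Y)/\Omega^{1/2}$ is also separable. Hence $f_3\ne0$ and $\kk(T)=\kk(Y)^2$. If $Y$ is normal, then $T$ is its Frobenius twist, and $K_T\equiv0$. By \eqref{e:R}, $K_X$ is then effective.

If $Y$ is not normal, then after adding a cubic form to $w$ we have $f_3=hq$ and $f_6=h^2g$, with $h$ an irreducible form. By \eqref{e:rel}, $q\,\delta h=h\,\delta q$ and $qg_4=h\,\delta g$. Suppose that $h\nmid q$. Then $h$ divides $\delta h$ and $g_4$, so $\partial$ preserves the partial normalization $\OO'$ of $\OO_Y$ obtained by adjoining $w/h$. Locally $\OO_Y=\OO_X[t]$ and $\partial$ becomes $\partial/\partial t$. A section $f$ of $\OO'$ can be written $(f+t\,\partial f)+t\,\partial f$. Both $f+t\,\partial f$ and $\partial f$ are killed by $\partial$ and integral over $\OO_X$, so they lie in $\OO_X$. Thus $\OO'=\OO_Y$, which is absurd. Therefore $f_3=h^2m$ with $m$ a non-zero linear form. Then $\delta m=0$, that is, $m\in H^0(K_X)$.
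\end{proof}

Lemma \ref{l:adj} and Propositions \ref{p:W}, \ref{p:camp}, \ref{p:duval} and \ref{p:fano} prove the lists in the Classification Theorem and in Theorem \ref{t:inf}. Cases (1)--(4) exclude each other, since $K_W^2=-2,-1,0,2$ respectively.

For the last sentence of Theorem \ref{t:inf}, let $S$ have $p_g=1$ and an involution of Fano type. The forms $db_i$ glue to a non-zero map $\OO_S(2K_S)\to\Omega^1_S$, that is, to a map from $\OO_S(K_S)$ to the tangent sheaf. As $p_g=1$, we get a non-zero global vector field killing $\kk(Y)^2$. Such vector fields form a restricted Lie algebra, so one of them defines an action of $\mu_2$ or $\alpha_2$. Its field of invariants is $\kk(Y)^2$, which is the separable closure of $\Omega$ in $\kk(S)$.

\begin{rem}\label{r:fano}
The minimal resolution $W$ of $T_3$ is the blow-up of $\pp^2$ at its seven $\F_2$-points, and the $C_i$ are the seven $\F_2$-lines (see \cite{CT,KN}). So $L\equiv8\ell-3\sum e_i\equiv\ell+\sum C_i$. Since $h^0(L)=3=\chi(L)$, we have $h^1(L)=0$, and $\OO_V$ splits as an $\OO_W$-module. Thus $S$ is birational to a double plane
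\[
z^2+\Phi\lambda z+\Phi g=0,
\]
where $\Phi$ is the product of the seven lines, $\lambda$ is linear, and $g$ has degree 9 and multiplicity at least 3 at the seven points. Note that $\chi(2K_W+L)=-1$, so $H^1(2K_W+L)\ne0$. This is the group which vanishes in \cite[Proposition 3.1]{CCM}, and its non-vanishing here is \cite[Theorem 3.1]{CT} for $q=2$.
\end{rem}

\section{On the torsion in characteristic different from 2.}\label{s:tors}

In this section $p\ne2$, so $P_2(S)=2$. The first lemma adapts the method of Miyaoka and Reid \cite{Miy,Re} (see also \cite{Ki,Li} for $p\ge5$).

\begin{lem}\label{l:tors}
If $\Tors(S)$ has an element $\eta$ of order $2$, then $\Tors(S)=\Z/2\Z$ or $\Z/4\Z$, and $p_g(S)=0$.
\end{lem}

\begin{proof}
We work on $X$. For a torsion class $a\ne0$, Riemann--Roch and Lemma \ref{l:pencil} give $h^0(K_X+a)=1$ and $h^1(K_X+a)=0$. The curve $\Gamma_a\in|K_X+a|$ is integral. Fix $b$ with $2b=0$ and a curve $\Gamma\in|K_X+b|$. Since $2\Gamma\in|2K_X|$, the bicanonical pencil cuts a single divisor $\mathfrak d$ of degree 2 on $\Gamma$.

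For $a\ne0,b$, the curve $\Gamma_a$ meets $\Gamma$ transversally at one point $P_a$, and $P_a+P_{-a}=\mathfrak d$. By Theorem \ref{t:known}, $H^1(c-\Gamma)=0$ for every torsion class $c$. So a non-zero torsion class stays non-trivial on $\Gamma$, and $a\mapsto P_a$ is injective. Take $b=\eta$. Then there are at most two classes $a\ne0,\eta$. If there are two, they are opposite. This proves the first assertion.

Suppose that $p_g(S)=1$, and take $b=0$. Then $\mathfrak d=2P_\eta$. The group scheme $\Pic^0(X)$ is finite and non-reduced. So the component $\Lambda$ of the Picard scheme through $\eta$ has length at least $p\ge3$. Let $\mathcal A$ be a universal bundle on $X\times\Lambda$. As $h^1(K_X+\eta)=0$, the section of $K_X+\eta$ lifts to sections of $K_X+\mathcal A$ and of $K_X-\mathcal A$. Their product lies in $H^0(2K_X)\otimes\OO_\Lambda$, so it cuts $\mathfrak d\times\Lambda$ on $\Gamma\times\Lambda$. Hence the zero divisor of the first section on $\Gamma\times\Lambda$ is the graph of a morphism $\Lambda\to\mathfrak d$. This morphism is injective on tangent spaces, because $H^1(\OO_X)\to H^1(\OO_\Gamma)$ is injective. So $\Lambda$ has length at most 2, a contradiction.
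\end{proof}

\begin{prop}
The assertions of the Classification Theorem on $p_g(S)$ and $\Tors(S)$ hold for $p\neq2$.
\end{prop}

\begin{proof}
We first show that in cases (2) and (3), after renumbering, $C_1+\dots+C_4\sim2N$ for a divisor $N$ on $W$. In case (2) this is Lemma \ref{l:Z}. In case (3), as $D^2=2$, there is a class $f$ with $f^2=0$ and $fD=1$ \cite[Corollary 2.7.1]{CD}. Then $f$ and $D$ span a unimodular lattice, and $D^\perp=\Z(D-2f)\oplus E_8$ modulo numerical equivalence. Each $C_i$ lies in one of the two summands. As $D+\sum C_i$ is even, exactly one of them lies in the first, and the sum of the other four is numerically divisible by 2.

Pull everything back to $\tW$, and consider the numerically trivial class $\tau=E_1+\dots+E_4-\tpi^*N$ on $\tV$. Let $N'\sim N$. An effective divisor in $|N'|$ would contain $C_1+\dots+C_4$, since $N'C_i=-1$. This is impossible, so $h^0(N')=0$. Also $h^0(N'-\tL)=0$, because $D(N'-\tL)=-1$. Therefore $h^0(\tpi^*N')=0$. It follows that $\tau$ is not the pull-back of a numerically trivial class of $W$.

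In case (2) we have $2\tau\equiv0$, so $\tau$ has order 2. In case (3) let $\eta$ be the pull-back of $K_W$ to $\tV$. It is non-trivial, since $h^0(K_W)=h^0(K_W-\tL)=0$. Moreover $2\tau\equiv0$ or $\eta$, so $\tau$ and $\eta$ generate a group of order 4. As $\Tors(\tV)=\Tors(S)$, Lemma \ref{l:tors} completes the proof.
\end{proof}

\section{Examples of all the types.}\label{s:ex}

We recognize the first three types as follows. If $h^0(D)=2$, then $K_SR=1$, and \eqref{e:R} gives
\begin{equation}\label{e:R2}
K_{\tW}^2=\tfrac12(R^2-1).
\end{equation}
If moreover $K_S$ is ample, then $R$ is an integral curve and $W=\tW$. In that situation the involution is of Campedelli, Du Val or Enriques type according as $R^2=-3$, $-1$ or $1$.

In the first three examples, $X$ is the quotient of a surface $Y$ with $H^0(-K_Y)=H^1(-K_Y)=0$ by a free action of a finite group. The Hochschild--Serre spectral sequence gives $H^1(X,-K_X)=0$. So $P_2(S)=h^0(D)=2$.

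\begin{example}[Du Val and Enriques types, every $p$]\label{ex:Z4}
For $p=0$ the surfaces below belong to Reid's family with torsion $\Z/4\Z$ \cite{Re}, whose involutions appear in \cite{KL,Mag}. Let $Y\subset\pp(1,1,1,2,2)$ be given by
\[
z_1^2+a_1z_1=b_1,\qquad z_2^2+a_2z_2=b_2,
\]
where $a_i,b_i$ are forms of degrees $2,4$ in $x,y,w$. Then $\omega_Y=\OO_Y(1)$ and $K_Y^2=\chi(\OO_Y)=4$. We choose the forms, and three involutions $t,h,j$ of $Y$, as follows.

\emph{Case $p\ne2$.} Put $a_i=0$, $b_1=q(x^2,y^2,w^2)$ and $b_2=q(y^2,x^2,w^2)$, with $q(\xi,\eta,\zeta)$ a general quadratic form. Write $q=q_++(\xi-\eta)m$, with $q_+$ and $m$ symmetric in $\xi,\eta$. The conics $q(\xi,\eta,\zeta)=0$ and $q(\eta,\xi,\zeta)=0$ meet where $q_+=(\xi-\eta)m=0$. These are four distinct points off $\xi\eta\zeta=0$. So the two quartics are smooth and transverse, and $Y$ is smooth. Put
\[
t=(y,x,w,z_2,z_1),\quad h=(x,-y,w,z_1,-z_2),\quad j=(x,y,-w,z_1,z_2).
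\]
For $g=th$ we have $g^2=(-x,-y,w,-z_1,-z_2)$. A fixed point of $g^2$ would have $z_1=z_2=xyw=0$, so there is none.

\emph{Case $p=2$.} Put $\xi=x^2+xw$ and $\eta=y^2+yw$. Choose $\mu\in\kk\setminus\F_2$, and let
\[
a_1=\xi+\mu\eta,\qquad b_1=\xi w^2+\eta^2 .
\]
Obtain $a_2,b_2$ by replacing $\xi$ with $\xi+\eta$.

The double plane given by the first equation can be singular only where $a_1=0$ and $z_1da_1+db_1=0$. For $w=1$, the functions $\xi,\eta$ are \'etale coordinates, and this form is $(z_1+1)d\xi+\mu z_1d\eta\ne0$. For $w=0$ we are at $(x,y,z_1)=(\sqrt\mu,1,1)$, where the coefficient of $dw$ is $\sqrt\mu+\mu\ne0$. So this double plane is smooth, and so is the second one. Where $a_1\neq0$ or $a_2\neq0$, the surface $Y$ is \'etale over one of them. Where $a_1=a_2=0$ we have $\xi=\eta=z_i=0$ and $w\ne0$, and the two equations have independent differentials $d\xi$ and $d\xi+d\eta$. Thus $Y$ is smooth. Put
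\begin{gather*}
t=(x+y,y,w,z_2,z_1),\qquad h=(x,y+w,w,z_1,z_2+a_2),\\
j=(x+w,y,w,z_1,z_2).
\end{gather*}
For $g=th$ we have $g^2=(x+w,y,w,z_1+a_1,z_2+a_2)$. A fixed point of $g^2$ would have $w=a_1=a_2=0$, so there is none.

\emph{Conclusion.} In both cases $g$ has order 4 and acts freely. So $S=Y/\langle g\rangle$ is a numerical Godeaux surface with ample canonical class. Since $j$ commutes with $g$ and $tgt=g^{-1}$, both $j$ and $t$ induce involutions of $S$.

The involution $j$ fixes the canonical curve $w=0$ of $Y$ pointwise. So $R^2=1$, and $j$ gives the Enriques type.

The involution $t$ fixes pointwise the curve $\Gamma$ given by $z_1=z_2$ over the fixed line of $t$ in $\pp^2$. We have $p_a(\Gamma)=1$ and $K_Y\Gamma=2$, so $\Gamma^2=-2$. The curve $\Gamma$ is stable under $g^2$. The curve $g\Gamma$ is fixed pointwise by $g^2t$, so it is disjoint from $\Gamma$. Thus $\Gamma+g\Gamma$ descends to a curve on $S$ of canonical degree 1 and square $-1$. This curve is $R$, and $t$ gives the Du Val type.

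For $p=2$ both involutions have isolated fixed points, the images of those of $h$ and of $jg^2$. A node has trivial local fundamental group in characteristic 2, so the corresponding singular points of $\Si$ are not nodes. Hence the configuration $A_1+D_4$ occurs in cases (2) and (3). In case (2) it lies in one fibre of $|F|$, so $r_1=r_2$.
\end{example}

\begin{example}[Campedelli type, $p\ne2$]
In Example \ref{ex:Z4}, take $q$ general with $q(1,0,0)=0$. This condition only fixes the scale of $m$, so the two conics meet as before and $g$ still acts freely. Each quartic acquires a node. The surface $Y$ has four nodes, two over $(1,0,0)$ and two over $(0,1,0)$, and $X=Y/\langle g\rangle$ has one.

The involution $h$, which agrees with $t$ on $X$, fixes the nodes over $(0,1,0)$. It acts by $-1$ on their local coordinates $x/y$, $w/y$, $z_2/y^2$. So the unique $(-2)$-curve of $S$ is fixed pointwise. Then $R$ is the disjoint union of this curve and of the image of $\Gamma$, and $R^2=-3$. The curves of $\tW$ orthogonal to $D$ are the $C_i$ and one $(-4)$-curve, so $W=\tW$. By \eqref{e:R2}, $K_W^2=-2$.
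\end{example}

\begin{example}[Campedelli type, $p=2$]
Let $S$ be Godeaux's original surface, the quotient of $x_1^5+x_2^5+x_3^5+x_4^5=0$ by $x_i\mapsto\zeta^ix_i$, where $\zeta^5=1$. The involution $x_i\mapsto x_{5-i}$ descends to $S$. It fixes pointwise the line $x_1=x_4$, $x_2=x_3$, which lies on the quintic and has square $-3$. The five translates of this line are disjoint. So $R^2=-3$.
\end{example}

\begin{example}[Fano type, every $r$]\label{ex:fano}
Let $p=2$ and $\delta=\delta_r$. Choose a quadratic form $g_4$ in $y_0,y_1,y_2$ which does not vanish at the zeros of $\delta$. Put
\[
f_3=\delta(x_0x_1)\neq0,\qquad f_6=x_0x_1g_4+c,
\]
with $c\in H^0(T_r,\OO(3))$ general. Then \eqref{e:rel} holds. So $\delta$ extends, by $\partial w=g_4$, to a derivation with $\partial^2=0$ on the coordinate ring of $Y=\{w^2+f_3w+f_6=0\}\subset\pp(1,1,1,3)$. Let $\rho\colon Y\to X$ be the quotient by $\partial$. We claim that $\partial\colon\OO_Y\to\OO_Y(1)$ has no zeros and that $X$ is smooth. Note that if $\partial t$ generates $\OO_Y(1)$ locally, then $\partial'=(\partial t)^{-1}\partial$ satisfies $\partial't=1$ and $\partial'^2=0$. So $\OO_Y=\OO_X\oplus\OO_Xt$ there.

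Let $Q$ be a zero of $\delta$, with $x_i(Q)\ne0$, and let $u,v$ be parameters of $\pp^2$ at $Q$. As $f_3(Q)=0$, there is one point of $Y$ over $Q$. At this point
\[
\partial(w/x_i^3)=(g_4x_i+w\,\delta x_i)/x_i^4\ne0
\]
for general $c$. Let $t$ be $w/x_i^3$ minus its value at the point. The functions $u+t\,\partial'u$ and $v+t\,\partial'v$ lie in $\OO_X$. Since $\partial'u,\partial'v\in(u,v)\OO_Y$, they generate the ideal $(u,v)\OO_Y$, which has colength 2. So they generate the maximal ideal of $\OO_X$, and $X$ is smooth there.

Away from the zeros of $\delta$ we can take $t$ in $\OO_{\pp^2}$, and we trivialize $\OO(1)$ by $\delta t$. Then $w'=w+tg_4/\delta t$ is killed by $\partial$. Locally over $T_r$, the surface $X$ has an equation
\[
w'^2+f_3w'+c_0+c=0,
\]
with $c_0$ independent of $c$. It is singular over a point exactly when $f_3=0$ and $d(c_0+c)=\sqrt{c_0+c}\;df_3$ there. The bundle $\OO_{T_r}(3)$ is very ample, so for each point of the curve $f_3=0$ this condition has codimension 2 in the space of the $c$'s. Hence $X$ is smooth for general $c$, and the claim is proved.

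The image $A$ of $\partial\colon\rho_*\OO_Y\to\rho_*\OO_Y(1)$ is a line bundle on $X$, with $\rho^*A=\OO_Y(1)$ and $\rho_*\OO_Y/\OO_X\cong A$. So $\rho^*(K_X-A)\equiv K_Y\equiv0$. Hence $K_X\sim A$ is ample and $K_X^2=1$. Also $2=\chi(\OO_Y)=\chi(\OO_X)+\chi(A)=2\chi(\OO_X)$. Thus $X$ is a numerical Godeaux surface. The map $w\mapsto w+f_3$ commutes with $\partial$ and induces an involution of $X$ with quotient $T_r$. By Lemma \ref{l:delta}, $p_g(X)=0$ if $r=3$, and $p_g(X)=1$ otherwise.
\end{example}

\begin{example}[Enriques type with large torsion, $p=2$]
We vary the last construction for $r=3$. Put $f=x_0x_1(x_0+x_1)$ and
\[
g_4=0,\qquad f_3=\lambda f,\qquad f_6=y_0^2y_1+c(y_0,y_1,y_2).
\]
Here $c$ is a general cubic form symmetric in $y_0,y_1$, and $\lambda\in\kk$ is then chosen general. The form $f_6$ does not vanish at the seven zeros of $\delta$. As above, it follows that $\partial$ has no zeros and that $X$ is smooth over the singular points of $T_3$.

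In the smooth locus of $T_3$, the curve $f=0$ is smooth. Its three components map isomorphically to open subsets of the lines $y_0=0$, $y_1=0$ and $y_0=y_1$. The cubic $f_6$ has simple zeros on each of these lines; on the last one it has the form $y_0^3+\alpha y_0^2y_2+\beta y_2^3$. So the restriction of $df_6$ to the curve $f=0$ has finitely many zeros, and $f_6\ne0$ at them. A singular point of $X$ would satisfy $f=0$ and $df_6=\lambda\sqrt{f_6}\,df$. It would lie over one of these zeros, and each of them excludes at most one value of $\lambda$. So $X$ is smooth, and it is a numerical Godeaux surface with ample canonical class.

Each of the seven non-zero linear forms $l$ in the $x_i$ with coefficients in $\F_2$ satisfies $\delta l=l^2$. So its divisor descends to a curve $\Gamma_l$ on $X$, with $2\Gamma_l\in|2K_X|$. By Lemma \ref{l:pencil} the seven classes $\Gamma_l-K_X$ are distinct. Hence $\Tors(X)\supseteq(\Z/2\Z)^3$.

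Choose $\nu$ with $\nu^2+\lambda\nu=1$. Exchanging $x_0$ and $x_1$ changes $f_6$ into $f_6+f^2$. Therefore
\[
(x_0,x_1,x_2,w)\mapsto(x_1,x_0,x_2,w+\nu f)
\]
preserves $Y$, commutes with $\partial$, and induces an involution of $X$. It acts non-trivially on the bicanonical plane, so $h^0(D)=2$. It fixes $\Gamma_{x_0+x_1}$ pointwise, so $R^2=1$. It is therefore of Enriques type.
\end{example}

This completes the proof of the Classification Theorem.

\end{document}
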